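\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Long-lived and stationary magnetic domains in 2D moir\'e lattices without a critical twist angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that magnetic domains of a miscible two-component Bose condensate persist in square and hexagonal moir\'e lattices at arbitrarily small twist angles. Earlier simulations found persistence only for $\theta\gtrsim10^\circ$. Our analysis treats the continuum Gross-Pitaevskii equations in a harmonic trap, with an interaction energy that may be comparable to the lattice barriers. At any lattice depth and small $\theta$, every pattern of up and down spins on the moir\'e sites keeps its magnetization for a time at least $e^{\mathrm{const}/\theta}$, with an exponentially small error. At any angle and large depth $V_0$, two domains separated by a suitable straight wall survive for a time at least $e^{\mathrm{const}\sqrt{V_0}}$. In both regimes we also construct exact stationary solutions with the same spin pattern, which are never destroyed. No condition on resonances or spectral gaps is assumed. The threshold at $10^\circ$ is therefore not a limitation of the moir\'e lattice itself.
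\end{abstract}

\maketitle

\section{Introduction}

A small rotation between two periodic layers creates a length scale much larger than the lattice constant, and with it new transport and magnetic behavior. Superconductivity in twisted bilayer graphene is the best known example \cite{Cao}. The same geometry has been used to localize light \cite{WangP}, and it has been proposed \cite{GTudela} and realized \cite{Meng} with ultracold atoms. Atomic gases are well suited to the study of magnetism in these structures, since a spin pattern can be imprinted and then followed in time.

The survival of such patterns has been approached in several ways. Madro\~nero and Paredes \cite{MP} simulated two domains of a miscible mixture in square and hexagonal moir\'e lattices of depth $4E_R$. The magnetization was preserved over the simulated interval for $\theta\gtrsim10^\circ$, and it was lost at smaller angles. Later studies addressed localization and superfluidity in twisted potentials \cite{MDP,Johnstone}, and approximate eigenfunctions of two-scale Hamiltonians \cite{LMeng}. Rigorous stability results for continuum domain walls concern immiscible mixtures on a line, where the wall minimizes the energy \cite{Alama,Contreras}. Miscible walls were found numerically in discrete chains \cite{Kevrekidis}, by continuation from decoupled sites \cite{MacKay}. The closest rigorous work on dynamics is that of Bambusi and Sacchetti \cite{BS}. They proved self-trapping \cite{Smerzi} over exponentially long times for one component in one dimension, with deep and nearly identical wells and a nonlinearity much smaller than the level spacing.

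Here we study the two-dimensional model of Ref.~\cite{MP} analytically, with no reduction to a lattice model and no expansion in the interaction. The difficulty is that a miscible mixture lowers its energy by mixing. Energy conservation alone thus gives no protection, and the usual continuity estimates only give times logarithmic in the tunneling amplitude. We add to the energy a count of the low-energy atoms that lie in the wrong domain, and show that the sum is positive and almost conserved.

Our main result is that no minimum twist angle is needed. If the domain walls run between the moir\'e sites, the lifetime has a lower bound that grows exponentially with the moir\'e period, however shallow the lattice is. For deep lattices an exponential bound holds at every angle. In both cases there are exact solutions in which the domains last forever. The statements are asymptotic, in small $\theta$ or in large $V_0$.

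The paper has the following plan. Section~\ref{Model} introduces the equations, Sec.~\ref{Initial} defines the domain states, and Sec.~\ref{Walls} locates the barriers of the two moir\'e geometries. The dynamics is analyzed in Sec.~\ref{Dynamics}, and Sec.~\ref{Conclusion} gives our conclusions. The appendices complete the proofs.

\section{Miscible Bose mixture in a trapped moir\'e lattice}
\label{Model}

We measure energies in recoil units $E_R=\hbar^2k^2/2m$ and lengths in units of $1/k$, and use the time $\tau=E_Rt/\hbar$. The two components $\sigma=\up,\dn$ obey the coupled Gross-Pitaevskii (GP) equations
\begin{equation}
i\partial_\tau\psi_\sigma=\left[H_0+|\psi_\sigma|^2+\gamma|\psi_{-\sigma}|^2\right]\psi_\sigma ,
\label{GP}
\end{equation}
where $\gamma=g_{\up\dn}/g_{\up\up}\in[0,1]$. The miscible mixture of Ref.~\cite{MP} has $\gamma=0.8$. We write $\lambda=1-\gamma$ and $\rho=|\psi_\up|^2+|\psi_\dn|^2$. The intraspecies coupling has been absorbed in $\psi_\sigma$, so $N=\int\rho$ is the atom number times the dimensionless coupling. The single-particle Hamiltonian is
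\begin{equation}
H_0=-\nabla^2+\omega^2r^2+V_M,\quad V_M=\tfrac12[v(\bm r)+v(R\bm r)].
\end{equation}
Here $\omega=\hbar\omega_r/2E_R>0$ is the trap frequency, $R$ is the rotation by $\theta$, and $v$ is one of the layer potentials
\begin{equation}
\begin{split}
v_{sq}&=V_0\left[\cos^2x+\cos^2y\right],\\
v_{hx}&=V_0\left[\cos\tfrac{4y}{3}+2\cos\tfrac{2x}{\sqrt3}\cos\tfrac{2y}{3}\right].
\end{split}
\end{equation}
Their minimum values are $V_{\min}=0$ and $V_{\min}=-3V_0/2$.

We denote by $\|\cdot\|$ and $\|\cdot\|_4$ the $L^2$ and $L^4$ norms, and set $\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$. In two dimensions $\|f\|_4\le\|f\|_{H^1}$. Data of finite energy, meaning $\|\psi\|_{H^1}+\|r\psi\|<\infty$, generate a unique global solution of Eq.~(\ref{GP}). It is continuous in this norm and conserves the energy and both populations $N_\sigma=\|\psi_\sigma\|^2$. This is the standard theory of the defocusing cubic equation with a smooth, at most quadratic potential \cite{Carles}, whose proof applies equally to two components (see also Ref.~\cite{Saanouni}).

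\subsection{Preparation of the magnetic domains}
\label{Initial}

Let $\varphi>0$ be the unique ground state of the fully polarized gas \cite{LSY}, with norm $g=\|\varphi\|^2$ and chemical potential $\mu>\inf\spec H_0$. It satisfies
\begin{equation}
h\varphi=0,\qquad h=H_0+\varphi^2-\mu\ge0 ,
\label{h}
\end{equation}
and the maximum principle gives $\varphi^2\le\mu-\inf V_M$.

We describe a wall by a Lipschitz function $s(\bm r)$ with values in $[-S,S]$. It equals $+S$ inside the up domains and $-S$ inside the down domains. We require that, for some constants $0<\kappa\le D$,
\begin{equation}
\begin{gathered}
H_0-\mu\ \ge\ |\nabla s|^2+\kappa-D\,\one_{|s|=S},\\
|\nabla s|^2\le D,\qquad \mu-\inf V_M\le D ,
\end{gathered}
\label{wall}
\end{equation}
where $\one$ denotes an indicator function and the first line holds for expectation values. The region $|s|<S$ is thus a barrier at the energy $\mu$, and $2S$ plays the role of its WKB action. The potential need not exceed $\mu$ at each point of the barrier.

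The rescaling $\bm r\to\sqrt D\,\bm r$, $\tau\to D\tau$, $\psi\to\psi/\sqrt D$ sets $D=1$. It divides $\kappa$ and $\omega$ by $D$ and leaves $N$ and $S$ unchanged. In these reduced units we always assume $S\ge4/\sqrt\kappa$ and $\omega\le1$, and we have $\varphi^2\le1$.

The initial state is the polarized ground state with its spin rotated across the wall,
\begin{equation}
\psi_\up(0)=\varphi\sin\alpha,\qquad \psi_\dn(0)=\varphi\cos\alpha .
\label{init}
\end{equation}
Here $\alpha=\pi(1+s)/4$ for $|s|\le1$, while $\alpha=0$ for $s\le-1$ and $\alpha=\pi/2$ for $s\ge1$. This differs from the preparation in Ref.~\cite{MP}, where half of each component is removed from the mixed ground state along a sharp line. A sharp cut has infinite kinetic energy in the continuum, and for $\gamma>0$ the removal also leaves the total density out of equilibrium.

We call $\Omega_L=\{s<0\}$ and $\Omega_R=\{s\ge0\}$ the left and right regions, whatever their shape, and write $\one_L$ and $\one_R$ for their indicators. The density and the population of misplaced atoms are
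\begin{equation}
n=|\psi_\up|^2\one_L+|\psi_\dn|^2\one_R,\qquad B(\tau)=\int n .
\end{equation}
The magnetization of the right region is then
\begin{equation}
m_R=\frac1N\int_{\Omega_R}\left(|\psi_\up|^2-|\psi_\dn|^2\right)=\frac{N_\up-B(\tau)}{N},
\label{mR}
\end{equation}
and likewise $m_L=(B-N_\dn)/N$. The domains persist as long as $B$ stays small.

\subsection{Barriers in square and hexagonal moir\'e patterns}
\label{Walls}

We now show that both geometries contain walls with large $S$. This subsection uses recoil units. We will also need to know that the domains are populated. For any normalized $f$, the inequality $h\ge0$ gives
\begin{equation}
\mu-\langle f,H_0f\rangle\le\max|f|^2\int_{\operatorname{supp}f}\varphi^2 .
\label{occ}
\end{equation}

\emph{Small angles, any depth.} Fix $V_0>0$. Let $\Gamma$ be the lattice of periods of $v$, let $a$ be its nearest-neighbor distance, and put $\vartheta=2\sin(\theta/2)$. Near a point $\bm r$ the layers are shifted by $\bm d(\bm r)=(R-1)\bm r$. The points with $\bm d\in\Gamma$ are the moir\'e sites. They form a lattice $\Gamma_M$ of spacing $a_M=a/\vartheta$ \cite{Feuerbacher}.

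Let $e(\bm d)$ be the bottom of the spectrum of the periodic operator $-\nabla^2+\frac12[v+v(\cdot+\bm d)]$, and let $e_0=e(0)$. This operator is the average of two operators whose ground-state energy is $e_0$, so $e(\bm d)\ge e_0$. Equality requires a common positive ground state. That forces $v=v(\cdot+\bm d)$, that is, $\bm d\in\Gamma$. Since $e$ is Lipschitz and periodic,
\begin{equation}
E_b=\min\{e(\bm d):\dist(\bm d,\Gamma)\ge a/4\}>e_0 .
\label{Eb}
\end{equation}
The moir\'e sites are therefore separated by a barrier at every depth.

Take a partition of unity on the scale $\ell$. Freezing $\bm d$ on each piece changes $V_M$ and $e(\bm d)$ by $O(\vartheta\ell)$, and the localization formula (\ref{IMS}) costs $O(\ell^{-2})$. The choice $\ell=\vartheta^{-1/3}$ gives
\begin{equation}
H_0\ge e(\bm d(\bm r))-O(\vartheta^{2/3}).
\label{local}
\end{equation}

Now fix $\mu\in(e_0,E_b)$ and $0<\beta<\sqrt{E_b-\mu}$. Choose any nonempty set $\mathcal A\subset\Gamma_M$ of sites to carry spin up, and define
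\begin{equation}
s=\beta\left[\frac{a_M}2-\dist(\bm r,\mathcal A)\right],\qquad S=\frac{\beta a_M}{4},
\label{s1}
\end{equation}
with $s$ truncated to $[-S,S]$. Where $|s|<S$, the distance to $\mathcal A$ lies between $a_M/4$ and $3a_M/4$. The distance to every moir\'e site then exceeds $a_M/4$. By Eqs.~(\ref{Eb}) and (\ref{local}), condition (\ref{wall}) holds for small $\theta$, with $\kappa=(E_b-\mu-\beta^2)/2$ and with $D\ge1$ independent of $\theta$, $\omega$ and $\mathcal A$. Two half-plane domains are a special case.

To see that the sites are populated, take for $f$ in Eq.~(\ref{occ}) the periodic ground state of one layer, smoothly cut off at a small fixed fraction of $a_M$ from a site $\bm r_j$. Every site with $\omega^2(r_j+a_M)^2\le(\mu-e_0)/2$ is then found to hold a population of order at least $a_M^2$. The total population is $O(\omega^{-2})$ by Eq.~(\ref{gbound}). Thus, if $\omega$ is a small multiple of $\theta$, each of these sites holds a finite fraction of the gas.

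\emph{Any angle, deep lattice.} Bounding the rotated layer by its minimum gives $V_M\ge V_{\min}+V_0\,p(\xi)$, where
\begin{equation}
\begin{aligned}
p&=\tfrac12\cos^2\xi, &\xi&=x &&\text{(square)},\\
p&=\left(\cos\tfrac{2\xi}3-\tfrac12\right)^2, &\xi&=y &&\text{(hexagonal)}
\end{aligned}
\end{equation}
for $|\xi|\le\pi/2$, and $p=0$ elsewhere. Fix $\theta$, $\omega$, $g$ and a small $b>0$. Appendix~\ref{AppC} shows that $\inf V_M=V_{\min}$ at every angle. We can therefore use in Eq.~(\ref{occ}) a function $f$, independent of $V_0$, supported where $V_M<V_{\min}+bV_0/2$. This gives $\mu\le V_{\min}+bV_0$ for large $V_0$. Condition (\ref{wall}) then holds with $D=V_0$, $\kappa=bV_0$ and
\begin{equation}
s=\sqrt{V_0}\int_0^\xi[p(t)-2b]_+^{1/2}\,dt ,
\label{s2}
\end{equation}
where $[x]_+=\max(x,0)$. As $b\to0$, the ratio $S/\sqrt{V_0}$ tends to
\begin{equation}
\beta_{sq}=\frac1{\sqrt2}\approx0.71,\qquad \beta_{hx}=\frac{3\sqrt3-\pi}{4}\approx0.51 .
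\label{betas}
\end{equation}
Since $\varphi$ is even and $s$ is odd, the state (\ref{init}) has $N_\up=N_\dn$, and $m_R=1/2-B/g$.

\emph{An explicit bound for square layers.} For square layers a single formula covers all angles and depths. In coordinates $(\tilde x,\tilde y)$ rotated by $\theta/2$, and with $c_\theta=\cos(\theta/2)$,
\begin{equation*}
V_M=V_0+\frac{V_0}2\left[\cos2c_\theta\tilde x\,\cos\vartheta\tilde y+\cos2c_\theta\tilde y\,\cos\vartheta\tilde x\right].
\end{equation*}
At fixed $\tilde y$, the first product together with $-\partial_{\tilde x}^2$ is a Mathieu operator. The same is true of the second product at fixed $\tilde x$. Let $\mathsf a(q)$ be the lowest Mathieu characteristic value \cite{AS}, which is even and concave, and let $q=V_0/4c_\theta^2$. Then $H_0\ge\Lambda(\vartheta\tilde x)$, where
\begin{equation}
\Lambda(t)=V_0+c_\theta^2\left[\mathsf a(q)+\mathsf a(q\cos t)\right].
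\end{equation}
Defining $s$ as in Eq.~(\ref{s2}), across the strip $0\le\vartheta\tilde x\le\pi$, gives a wall with
\begin{equation}
S=\frac1{2\sin(\theta/2)}\int_0^{\pi/2}[\Lambda(t)-\mu-\kappa]_+^{1/2}\,dt .
\label{Mathieu}
\end{equation}
For $V_0=4$ and $\theta\to0$, the barrier height $\Lambda(\pi/2)-\Lambda(0)$ tends to $-\mathsf a(1)\approx0.455$. For deep lattices, $\mathsf a(q)\ge-2|q|$ gives $\Lambda\ge V_0\sin^2(t/2)$ on $[0,\pi/2]$. Hence $S$ can be brought to $(2-\sqrt2)\sqrt{V_0}/\vartheta$ as $(\mu+\kappa)/V_0\to0$. This value increases as $\theta$ decreases, over the whole range $0<\theta\le45^\circ$.

\section{Dynamics of the magnetic domains}
\label{Dynamics}

In Secs.~\ref{Life} and \ref{Stat} we assume only condition (\ref{wall}) and use reduced units. The letters $C$ and $c$ denote positive constants that depend on $\kappa$ alone. In particular, they do not depend on $\gamma$, the trap, the atom number, the number of wells or the shape of the wall.

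\subsection{Lower bound on the lifetime}
\label{Life}

We measure the excitation of a state by
\begin{equation}
X=\sum_\sigma\langle\psi_\sigma,h\psi_\sigma\rangle+\tfrac12\|\eta\|^2,\qquad\eta=\rho-\varphi^2 .
\end{equation}
Our first result is the following. \emph{For any solution of finite energy, let $\delta^2=X(0)+B(0)+(N+1)e^{-2S}$. Then}
\begin{equation}
B(\tau)\le C\delta^2\qquad\text{for}\quad|\tau|\le c/\delta .
\label{main}
\end{equation}

To prove this, we expand the energy around the ground state, in the manner of Lassoued and Mironescu \cite{LM}. The conserved quantity $F=E-\mu N+\frac12\int\varphi^4$, where $E$ is the GP energy, equals
\begin{equation}
F=X-\lambda\int|\psi_\up|^2|\psi_\dn|^2 .
\label{F}
\end{equation}
The last term is the energy gained by mixing. At every point $|\psi_\up|^2|\psi_\dn|^2=n(\varphi^2+\eta-n)$. Substituting this gives the exact identity
\begin{equation}
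\begin{split}
F&=\sum_\sigma\langle\psi_\sigma,h_\sigma\psi_\sigma\rangle+Y,\\
Y&=\frac12\int\left[(\eta-\lambda n)^2+(1-\gamma^2)n^2\right]\ge0 ,
\end{split}
\label{FY}
\end{equation}
with $h_\up=h-\lambda\varphi^2\one_L$ and $h_\dn=h-\lambda\varphi^2\one_R$.

After removal of the phase $e^{-i\mu\tau}$, Eq.~(\ref{GP}) reads $i\partial_\tau\psi_\sigma=(h_\sigma+W_\sigma)\psi_\sigma$. The potential $W_\up$ equals $\eta-\lambda n$ in $\Omega_R$ and $\gamma(\eta-\lambda n)+(1-\gamma^2)n$ in $\Omega_L$. For $W_\dn$ the two regions are exchanged. The Cauchy-Schwarz inequality gives
\begin{equation}
\|W_\sigma\|^2\le2Y .
\label{W}
\end{equation}

The operators $h_\sigma$ can have many negative eigenvalues, which belong to misplaced atoms. To count these atoms we introduce
\begin{equation}
K_\up=H_0-\mu+\gamma\varphi^2\one_L+\one_{s=S}.
\end{equation}
This operator agrees with $h_\up$ in $\Omega_L$, but the up domains have been raised in energy. The difference $Q_\up=h_\up-K_\up=\varphi^2\one_R-\one_{s=S}$ is supported in $\Omega_R$ and satisfies $|Q_\up|\le1$. Let $P_\up$ project onto the eigenvectors of $K_\up$ with eigenvalues below $\kappa/2$. It has finite rank because of the trap. We also define the weights
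\begin{equation}
\Phi_\up=S+s,\qquad w_\up=\operatorname{sech}[s]_+ .
\end{equation}
They satisfy $e^{-\Phi_\up}\le w_\up$ everywhere, and $e^{-\Phi_\up}\le e^{-S}w_\up$ in $\Omega_R$. The objects with index $\dn$ are obtained by exchanging $L\leftrightarrow R$ and $s\to-s$.

Appendix~\ref{AppA} proves two linear estimates, valid for every $f$ of finite energy. The first says that the counted states decay across the wall,
\begin{equation}
\|e^{\Phi_\sigma}P_\sigma f\|_{H^1}\le C\|P_\sigma f\| .
\label{decay}
\end{equation}
The second says that counting them restores positivity,
\begin{equation}
\begin{split}
\langle f,h_\sigma f\rangle+4\|P_\sigma f\|^2&+4e^{-2S}\|f\|^2\\
&\ge\frac{\kappa}{13}\|w_\sigma f\|_{H^1}^2 .
\end{split}
\label{coer}
\end{equation}

In the spirit of the energy-Casimir method \cite{Holm}, we set $f_\sigma=P_\sigma\psi_\sigma$ and define
\begin{equation}
\mathcal L=F+5\sum_\sigma\|f_\sigma\|^2+(4N+1)e^{-2S}.
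\end{equation}
Equations (\ref{FY}) and (\ref{coer}) give
\begin{equation}
\mathcal L\ge Y+e^{-2S}+\sum_\sigma\left[\|f_\sigma\|^2+\frac\kappa{13}\|w_\sigma\psi_\sigma\|_{H^1}^2\right].
\label{Lpos}
\end{equation}
Since $w_\up=1$ in $\Omega_L$ and $w_\dn=1$ in $\Omega_R$, it follows that $B\le13\mathcal L/\kappa$.

Only the norms $\|f_\sigma\|$ in $\mathcal L$ depend on time. Because $P_\sigma$ commutes with $K_\sigma$,
\begin{equation}
\frac{d\mathcal L}{d\tau}=10\sum_\sigma\operatorname{Im}\langle f_\sigma,(Q_\sigma+W_\sigma)\psi_\sigma\rangle .
\end{equation}
We drop the index $\sigma$ and use Eqs.~(\ref{W}), (\ref{decay}) and (\ref{Lpos}). The tunneling term and the collision term obey
\begin{equation*}
\begin{split}
|\langle f,Q\psi\rangle|&\le e^{-S}\|e^\Phi f\|\,\|w\psi\|\le C\mathcal L^{3/2},\\
|\langle f,W\psi\rangle|&\le\|W\|\,\|e^\Phi f\|_4\,\|w\psi\|_4\le C\mathcal L^{3/2}.
\end{split}
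\end{equation*}
In each line all three factors are $O(\mathcal L^{1/2})$. No term linear in $\mathcal L$ remains, and this is what excludes exponential growth. Integration gives
\begin{equation}
\mathcal L(\tau)^{-1/2}\ge\mathcal L(0)^{-1/2}-C|\tau| .
\label{ode}
\end{equation}

It remains to bound $\mathcal L(0)$. Equation (\ref{F}) gives $F\le X(0)$. The adjoint of Eq.~(\ref{decay}) gives
\begin{equation*}
\sum_\sigma\|f_\sigma\|^2\le C\sum_\sigma\|e^{-\Phi_\sigma}\psi_\sigma\|^2\le C(B+Ne^{-2S}).
\end{equation*}
Thus $\mathcal L(0)\le C\delta^2$, and Eq.~(\ref{ode}) proves Eq.~(\ref{main}).

For the initial state (\ref{init}) we have $\eta=0$, and Eq.~(\ref{IMS}) gives $X(0)=\int\varphi^2|\nabla\alpha|^2$. Both $X(0)$ and $B(0)$ are at most $\int_{|s|<1}\varphi^2$, which is at most $Cge^{-2S}$ by Eq.~(\ref{eig}). With $g\le C/\omega^2$ from Eq.~(\ref{gbound}), we obtain
\begin{equation}
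B(\tau)\le C\epsilon^2\quad\text{for}\quad|\tau|\le\frac c\epsilon,\qquad\epsilon=\frac{e^{-S}}{\omega}.
\label{quench}
\end{equation}
Equation (\ref{main}) also covers imperfect preparations. The guaranteed lifetime is then inversely proportional to the amplitude of the imperfection.

\subsection{Domains that are never destroyed}
\label{Stat}

Our second result concerns infinite times. \emph{If $\epsilon^{1/4}\le c\,\omega^2$, there are real functions $u_\sigma$ and numbers $\mu_\sigma$, with $0\le\mu-\mu_\sigma\le C\epsilon^{1/4}/\omega^2$, such that $\psi_\sigma=e^{-i\mu_\sigma\tau}u_\sigma$ solves Eq.~(\ref{GP}) and}
\begin{equation}
B\le C\epsilon,\qquad X\le C\epsilon^{1/4}/\omega^4\qquad\text{for all }\tau .
\label{stat}
\end{equation}
The bound on $X$ makes the density close to $\varphi^2$, and the bound on $B$ fixes the spin pattern. The two bounds also allow Eq.~(\ref{main}) to be applied to all nearby states.

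The proof is given in Appendix~\ref{AppB}. It follows the idea of continuation from decoupled wells \cite{MacKay,Kevrekidis}, which can fail when an atom of one domain is resonant with a level of the other. We remove all such resonances by small, independent shifts of the two chemical potentials. For this reason no value of $\gamma$ or $\mu$ has to be excluded.

\subsection{Dependence on the twist angle}
\label{Angle}

We return to recoil units and combine these results with the walls of Sec.~\ref{Walls}. For either geometry and any $\gamma\in[0,1]$, consider the following two regimes.

(i) Fix $V_0>0$, $\mu\in(e_0,E_b)$, $0<\beta<\sqrt{E_b-\mu}$ and $j\ge1$. Let $\theta$ be small enough, and let $\omega\in[\theta^j,1]$ be any trap frequency with $\inf\spec H_0<\mu$. Assign the spins to the moir\'e sites in any way, and put
\begin{equation}
A=\frac{\beta a_M}4=\frac{\beta a}{8\sin(\theta/2)} .
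\end{equation}

(ii) Fix any $\theta$, any $\omega>0$ and $g>0$, and a positive $\beta$ smaller than the value in Eq.~(\ref{betas}). Let $V_0$ be large enough. Place the two domains on opposite sides of the line $\xi=0$, and put
\begin{equation}
A=\beta\sqrt{V_0}.
\end{equation}

\emph{In both regimes the state (\ref{init}) satisfies}
\begin{equation}
B(\tau)\le e^{-2A}\qquad\text{for}\quad|\tau|\le e^{A},
\label{final}
\end{equation}
\emph{and there is an exact stationary solution with the same spin pattern, with $X$ exponentially small and $B\le e^{-A}$ at all times.}

To see this, build the wall with a slightly larger value of $\beta$, so that $S/A$ exceeds a fixed number greater than one. The ratio $\kappa/D$ is fixed, and the remaining factors in Eqs.~(\ref{quench}) and (\ref{stat}) are powers of $\theta$ or $V_0$. The surplus in the exponent absorbs them. By Eq.~(\ref{mR}), $|m_R(\tau)-m_R(0)|\le e^{-2A}/g$ throughout the interval (\ref{final}).

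Regime (i) lies in the range of angles where Ref.~\cite{MP} observed demagnetization. The two findings are compatible. The cut used there passes through the center of rotation, which is itself a moir\'e site, so the two species initially share a well. At small angles and fixed trap, that well holds a large part of the cloud. This suggests that the observed threshold reflects the position of the cut and the size of the cloud, although we have not proved this for the simulated parameters.

Permanent domains require interactions. Take the symmetric wall of regime (ii) and drop the nonlinear terms. The eigenvalues of $H_0$ in the even and odd sectors form analytic branches in $V_0$ \cite{Kato}. At $V_0=0$ they are the oscillator levels $2\omega(l+1)$ with $l$ even and odd, respectively, so no even branch coincides identically with an odd one. Hence, for all but countably many $V_0$, every eigenspace has definite parity. Each spectral component of $\psi_\sigma$ then has half of its norm on either side, and the time average of $B$ is $N/2$. At any angle and generic depth, the ideal trapped gas is therefore demagnetized on average.

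\section{Conclusions}
\label{Conclusion}

We have studied magnetic domains of a miscible Bose mixture in square and hexagonal moir\'e lattices, using the full continuum GP equations. At any depth and small twist angle, an arbitrary spin pattern on the moir\'e sites survives for a time exponential in $a_M$. At any angle and large depth, a double domain survives for a time exponential in $\sqrt{V_0}$. In both regimes there are stationary solutions that keep the pattern forever. This extends the persistence observed in Ref.~\cite{MP} to arbitrarily small angles, and replaces a finite simulated interval with proved bounds. Compared with Ref.~\cite{BS}, the interaction need not be weak, the wells need not be equivalent, and the constants do not depend on their number.

The results have definite limits. We have not evaluated the constants, so we claim no numerical lifetime at the parameters of Ref.~\cite{MP}. Its removal protocol and the case $\omega=0$ are not covered. The time $e^{S}$ is a lower bound, of the order of the square root of the WKB tunneling time $e^{2S}$, and Ref.~\cite{BS} reaches longer times in its weakly nonlinear setting. We have also not shown that the stationary states are stable for all times. Their discrete counterparts can have slow oscillatory instabilities \cite{Kevrekidis}.

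Within mean-field theory, each moir\'e site can store one spin value independently of its neighbors. It would be interesting to know how much of this storage time survives thermal and quantum fluctuations.

\appendix

\section{Details of the decay estimates}
\label{AppA}

We use reduced units and two standard identities. Let $T$ be $-\nabla^2$ plus a Hermitian potential. For a bounded Lipschitz function $\Phi$, Agmon's identity \cite{Agmon} reads
\begin{equation}
\operatorname{Re}\langle e^{2\Phi}f,Tf\rangle=\langle e^\Phi f,(T-|\nabla\Phi|^2)e^\Phi f\rangle .
\label{Agmon}
\end{equation}
For real Lipschitz functions with $\sum_j\chi_j^2=1$, the localization formula \cite{CFKS} reads
\begin{equation}
\langle f,Tf\rangle=\sum_j\left[\langle\chi_jf,T\chi_jf\rangle-\|f\nabla\chi_j\|^2\right].
\label{IMS}
\end{equation}

\emph{Norm of the ground state.} Multiplying Eq.~(\ref{h}) by $\varphi$ and using $V_M-\mu\ge-1$ gives $\int(\omega^2r^2\varphi^2+\varphi^4)\le g$. Therefore
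\begin{equation}
\begin{split}
g&\le\int\left[(2-\omega^2r^2)\varphi^2-\varphi^4\right]\\
&\le\frac14\int[2-\omega^2r^2]_+^2=\frac{2\pi}{3\omega^2}.
\end{split}
\label{gbound}
\end{equation}

\emph{Eigenfunctions.} Suppose that $(H_0-\mu+U)f=\mathcal Ef$ with $\mathcal E\le\kappa/2$, where $U\ge0$ is a bounded scalar or matrix potential. Take $\Phi=S-|s|$ and $\tilde f=e^\Phi f$ in Eq.~(\ref{Agmon}). By Eq.~(\ref{wall}), $\mathcal E\|\tilde f\|^2$ is at least $\kappa\|\tilde f\|^2-\|f\|^2$, and also at least $\|\nabla\tilde f\|^2-2\|\tilde f\|^2$. Hence $\|\tilde f\|_{H^1}\le C\|f\|$, and
\begin{equation}
\|e^{-|s|}f\|+\|e^{-|s|}\nabla f\|\le Ce^{-S}\|f\| .
\label{eig}
\end{equation}

\emph{Proof of Eq.~(\ref{decay}).} We treat $\sigma=\up$ and drop the index. Condition (\ref{wall}) gives
\begin{equation}
K-|\nabla s|^2\ge\kappa-\one_{s=-S},\qquad K\ge-\nabla^2-1 .
\label{K}
\end{equation}
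Let $f=Pf$, and for $t\le0$ put $f_t=e^{t(\kappa/2-K)}f$. Then $\|f_t\|\le\|f\|$. Since $\Phi=S+s$ vanishes where $s=-S$, Eqs.~(\ref{Agmon}) and (\ref{K}) show that $y(t)=\|e^\Phi f_t\|^2$ obeys
\begin{equation*}
y'\le-\kappa y+2\|f\|^2 .
\end{equation*}
The function $y$ is bounded as $t\to-\infty$, so
\begin{equation}
\|e^\Phi f\|^2=y(0)\le\frac2\kappa\|f\|^2 .
\label{L2}
\end{equation}
The vector $Kf$ also lies in the range of $P$, and $\|Kf\|\le\|f\|$. Using Eq.~(\ref{Agmon}) again,
\begin{equation*}
\|\nabla(e^\Phi f)\|^2\le2\|e^\Phi f\|^2+\|e^\Phi f\|\,\|e^\Phi Kf\|\le\frac6\kappa\|f\|^2 .
\end{equation*}
This proves Eq.~(\ref{decay}), with a constant independent of the rank of $P$.

\emph{Proof of Eq.~(\ref{coer}).} Let $f$ be arbitrary. Put $\tilde f=wf$ and $K'=K-|\nabla[s]_+|^2$. We apply Eq.~(\ref{IMS}) to $h_\up$ with the pair $w$, $\tanh[s]_+$. Their squared gradients add up to $w^2|\nabla[s]_+|^2$. The second function is supported in $\Omega_R$, where $h_\up=h\ge0$. Since $Q\ge-\one_{s=S}$ and $\operatorname{sech}S\le2e^{-S}$,
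\begin{equation}
\langle f,h_\up f\rangle\ge\langle\tilde f,K'\tilde f\rangle-4e^{-2S}\|f\|^2 .
\label{step1}
\end{equation}

Next we apply Eq.~(\ref{IMS}) to $K'$ with $\chi_1=\cos\Theta$ and $\chi_2=\sin\Theta$, where $\Theta=\pi\min(\Phi,S)/2S$. The function $\chi_1$ vanishes in $\Omega_R$, so $\chi_1\tilde f=\chi_1f$ and $K'=K$ on its support. Moreover $K\ge\kappa/2-2P$. The function $\chi_2$ vanishes where $s=-S$, so Eq.~(\ref{K}) gives $\langle\chi_2\tilde f,K'\chi_2\tilde f\rangle\ge\kappa\|\chi_2\tilde f\|^2$. Together these yield
\begin{equation*}
\langle\tilde f,K'\tilde f\rangle\ge\left(\frac\kappa2-\frac{\pi^2}{4S^2}\right)\|\tilde f\|^2-2\|P\chi_1f\|^2 .
\end{equation*}
We have $e^{-\Phi}(1-\chi_1)\le w/S^2$. In $\Omega_L$ this follows from $\pi^2\Phi^2e^{-\Phi}/8\le1$, and in $\Omega_R$ from $S^2e^{-S}\le1$. The adjoint of Eq.~(\ref{L2}) then gives
\begin{equation*}
2\|P\chi_1f\|^2\le4\|Pf\|^2+\frac{8}{\kappa S^4}\|\tilde f\|^2 .
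\end{equation*}
For $S^2\ge16/\kappa$ we have $\pi^2/4S^2+8/\kappa S^4\le\kappa/4$. Thus $G=\langle\tilde f,K'\tilde f\rangle+4\|Pf\|^2$ is at least $\kappa\|\tilde f\|^2/4$. Also $G\ge\|\nabla\tilde f\|^2-2\|\tilde f\|^2$. It follows that $\|\tilde f\|_{H^1}^2\le(1+12/\kappa)G\le13G/\kappa$. With Eq.~(\ref{step1}), this proves Eq.~(\ref{coer}).

\section{Construction of the stationary states}
\label{AppB}

We work with real functions in reduced units. Let $\|f\|_+^2=\langle f,(H_0-\mu+2)f\rangle\ge\|f\|_{H^1}^2$, and let $\|\cdot\|_-$ be the dual norm. Put $\nu=C_1\epsilon^{1/4}$, where $C_1$ is a large constant, and $M=\lceil\omega^{-2}\rceil$. The hypothesis of Sec.~\ref{Stat} allows us to assume $8M\nu\le1$.

\emph{Choice of the chemical potentials.} Let $\varphi_\sigma$ be the polarized ground state with chemical potential $\mu_\sigma\le\mu$. We set $\varphi_\sigma=0$ if $\mu_\sigma\le\inf\spec H_0$. Each $\varphi_\sigma$ obeys $\varphi_\sigma^2\le1$ and Eqs.~(\ref{gbound}) and (\ref{eig}), and $h^{(\sigma)}=H_0+\varphi_\sigma^2-\mu_\sigma\ge0$. We require, for both values of $\sigma$,
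\begin{equation}
\begin{split}
\dist(\mu_\sigma,\spec H_0)&\ge\nu,\\
\dist\big(\mu_\sigma,\spec(H_0+\gamma\varphi_{-\sigma}^2)\big)&\ge\nu .
\end{split}
\label{nonres}
\end{equation}
The operators in Eq.~(\ref{nonres}) are bounded below by $-\nabla^2+\omega^2r^2+\mu-1$. Counting oscillator levels shows that each has at most $M$ eigenvalues below $\mu+1$.

Let $\mu_\up$ and $\mu_\dn$ range over the $4M+1$ values $\mu-2\nu l$, with $0\le l\le4M$. At fixed $\mu_{-\sigma}$, one eigenvalue excludes at most one value of $\mu_\sigma$. The four conditions therefore exclude at most $4M(4M+1)$ of the $(4M+1)^2$ pairs. We fix a pair that remains.

The operator $h^{(\sigma)}+2\varphi_\sigma^2$ then has a gap. Let $t\ge0$ be its lowest eigenvalue and $f$ a normalized eigenvector. Since $h^{(\sigma)}\ge0$, we have $2\|\varphi_\sigma f\|^2\le t$. Hence
\begin{equation*}
\nu\le\|(H_0-\mu_\sigma)f\|\le t+3\sqrt{t/2},
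\end{equation*}
which implies $t\ge\nu^2/10$.

\emph{Linearization.} We seek a zero of
\begin{equation*}
\mathcal F(u)_\sigma=(H_0-\mu_\sigma+u_\sigma^2+\gamma u_{-\sigma}^2)u_\sigma
\end{equation*}
near $u^0=(\varphi_\up\sin\alpha,\varphi_\dn\cos\alpha)$. For a Lipschitz function $\chi$, the commutator with the kinetic energy is
\begin{equation}
\langle\zeta,[-\nabla^2,\chi]f\rangle=\int\nabla\chi\cdot(f\nabla\zeta-\zeta\nabla f).
\label{comm}
\end{equation}
The residual $\mathcal F(u^0)$ consists of such commutators and of cubic terms, all supported in $|s|\le1$. Equation (\ref{eig}) gives $\|\mathcal F(u^0)\|_-\le C\epsilon$.

The Jacobian at $u^0$ has the form $J=H_0-\mu+U$. The matrix $U$ has diagonal entries $\mu-\mu_\sigma+3(u^0_\sigma)^2+\gamma(u^0_{-\sigma})^2$ and off-diagonal entries $2\gamma u^0_\up u^0_\dn$, so $0\le U\le C$. For $s\ge1$, $J$ coincides with
\begin{equation*}
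J_R=\operatorname{diag}\big(h^{(\up)}+2\varphi_\up^2,\ H_0+\gamma\varphi_\up^2-\mu_\dn\big).
\end{equation*}
For $s\le-1$ it coincides with the operator $J_L$ obtained by exchanging the spins. Neither $J_R$ nor $J_L$ has spectrum in $(-\nu^2/10,\nu^2/10)$. For each of the three operators $T=J,J_R,J_L$, the form of $T+2$ is equivalent to $\|\cdot\|_+^2$. The spectral theorem therefore gives
\begin{equation}
\|(T-\mathcal E)^{-1}f\|_+\le\frac Cd\|f\|_-
\label{res}
\end{equation}
whenever $|\mathcal E|\le1$ and $\dist(\mathcal E,\spec T)\ge d$, with $d\le1$.

Suppose that $Jf=\mathcal Ef$, with $\|f\|=1$ and $|\mathcal E|\le\kappa\nu^2/20$. With $\chi=2\alpha/\pi$,
\begin{equation*}
(J_R-\mathcal E)\chi f=[-\nabla^2,\chi]f+(J_R-J)\chi f .
\end{equation*}
The right side is supported in $|s|\le1$. By Eqs.~(\ref{eig}) and (\ref{comm}), its dual norm is at most $Ce^{-S}$. Equation (\ref{res}) gives $\|\chi f\|\le Ce^{-S}/\nu^2$. The same argument with $J_L$ bounds $\|(1-\chi)f\|$. Since $e^{-S}/\nu^2\le\epsilon^{1/2}/C_1^2$ is small, this contradicts $\|f\|=1$. The spectrum of $J$ is discrete, so Eq.~(\ref{res}) now yields $\|J^{-1}f\|_+\le C\nu^{-2}\|f\|_-$.

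\emph{Fixed point.} Write $\mathcal F(u^0+\zeta)=\mathcal F(u^0)+J\zeta+\mathcal R(\zeta)$. The remainder $\mathcal R$ is quadratic and cubic in $\zeta$, with bounded coefficients. On a ball $\|\zeta\|_+\le r_0\le1$, Sobolev's inequality shows that it has Lipschitz constant $Cr_0$ from $\|\cdot\|_+$ to $\|\cdot\|_-$. Take $r_0$ equal to twice the bound $C\epsilon/\nu^2$ on $\|J^{-1}\mathcal F(u^0)\|_+$. On this ball the map
\begin{equation*}
\zeta\mapsto-J^{-1}[\mathcal F(u^0)+\mathcal R(\zeta)]
\end{equation*}
has Lipschitz constant $C\epsilon/\nu^4=C/C_1^4$, which is below $1/2$ for large $C_1$. It is a contraction of the ball into itself. Its fixed point gives a solution $u=u^0+\zeta$ with $\|\zeta\|_+^2\le C\epsilon$. Since $B[u^0]\le C\epsilon^2$, we obtain $B[u]\le C\epsilon$.

To bound $X$, we combine the equations for $\varphi$ and $\varphi_\sigma$ into the identity
\begin{equation*}
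\begin{split}
\langle\varphi_\sigma,h\varphi_\sigma\rangle&+\langle\varphi,h^{(\sigma)}\varphi\rangle+\|\varphi^2-\varphi_\sigma^2\|^2\\
&=(\mu-\mu_\sigma)(g-\|\varphi_\sigma\|^2)\le8M\nu g .
\end{split}
\end{equation*}
All three terms on the left are nonnegative. Equation (\ref{IMS}), with the pair $\sin\alpha$, $\cos\alpha$, then gives $X[u^0]\le C(M\nu g+\epsilon^2)$. Finally, $X[u]\le C(X[u^0]+\|\zeta\|_+^2)\le C\epsilon^{1/4}/\omega^4$. This completes the proof of Eq.~(\ref{stat}).

\section{Common minima of the two layers}
\label{AppC}

We show that $\inf V_M=V_{\min}$ for every $\theta$. Identify the plane with $\mathbb C$. For square layers put $\mathcal O=\mathbb Z[i]$, $\mathfrak p=1+i$ and $z_0=\pi(1+i)/2$. For hexagonal layers put $\mathcal O=\mathbb Z[e^{2\pi i/3}]$, $\mathfrak p=i\sqrt3$ and $z_0=i\pi$. In both cases $\Gamma=z_0\mathfrak p\,\mathcal O$, and the minima of $v$ are the points $z_0z$ with $z\in\mathcal O$ not divisible by $\mathfrak p$.

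Suppose first that $e^{i\theta}$ is not a ratio of elements of $\mathcal O$. The two reciprocal lattices then have no common nonzero vector. By Kronecker's theorem, the pairs $(\bm r,R\bm r)$ are dense modulo $\Gamma\times\Gamma$, and the claim follows.

Otherwise $e^{i\theta}=z/\bar z$, where $z\in\mathcal O$ is an integer multiple of $1+e^{i\theta}$. (We may assume $e^{i\theta}\neq-1$, because $v$ is even.) Dividing $z$ by $\mathfrak p$ changes $z/\bar z$ by a unit of $\mathcal O$, which is a symmetry of $v$. We may therefore take $z$, and hence $\bar z$, not divisible by $\mathfrak p$. The point $z_0\bar z$ is then a minimum of both layers.

\end{document}
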